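\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\NC}{N\!C}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rk}{\operatorname{rk}}

\title[EL-Shellability and $k$-Indivisible Noncrossing Partitions]
{EL-Shellability of $k$-Indivisible Noncrossing Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the poset of $k$-indivisible noncrossing partitions is
EL-shellable, which was conjectured by M\"uhle, Nadeau and Williams. The same
labeling works for their posets of type $B$, and more generally for the
analogous posets of the complex reflection groups $G(d,1,kn)$ and, if $k\geq 2$,
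$G(d,d,kn)$. We also show that the method that succeeds for $k=1$ cannot prove
the conjecture: for $k\geq 2$ and large rank, no total order of the generators
turns the natural edge-labeling into an EL-labeling. Finally, we extend the
result to the associated posets of multichains and determine the homotopy type
in type $A$.
\end{abstract}

\maketitle

\section{Introduction}

The lattice of noncrossing partitions of $\{1,2,\ldots,N\}$, introduced by
Kreweras \cite{Kr}, consists of the prefixes of the shortest factorizations of
the long cycle $(1\;2\;\ldots\;N)$ into transpositions \cite{Bi}. Bj\"orner and
Edelman showed that this lattice is EL-shellable, see \cite{Bj}. Their result
was extended to the finite real reflection groups by Athanasiadis, Brady and
Watt \cite{ABW}, and to the well-generated complex reflection groups by M\"uhle
\cite{Mu}.

If $N=kn+1$, then the long cycle is also a product of $n$ cycles of length
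$k+1$. The prefixes of these factorizations form the poset $\NC_{N;k}$ of
\emph{$k$-indivisible noncrossing partitions}. It was studied for $k=2$ by
M\"uhle and Nadeau \cite{MN}, and in general by M\"uhle, Nadeau and Williams
\cite{MNW}. The latter authors computed its zeta polynomial and its M\"obius
invariant. They report that many natural candidates fail to be EL-labelings, and
they conjecture that an EL-labeling exists nevertheless
\cite[Conjecture~8.1]{MNW}. Our main result confirms this.

\begin{theorem}\label{thm:A}
Let $k,n\geq 1$ and $N=kn+1$. The poset $\NC_{N;k}$ is EL-shellable.
\end{theorem}

A version of type $B$ is proposed in \cite[Section~8]{MNW}. One cuts the
standard word of a Coxeter element into $n$ segments of length $k$, and takes
the prefixes of the factorizations in the Hurwitz orbit of the resulting
$n$-tuple. This recipe makes sense for each of the three infinite families of
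well-generated complex reflection groups $W$. We denote the resulting poset by
$\NC_k(W)$, see Section~\ref{sec:hurwitz}.

\begin{theorem}\label{thm:families}
Let $k,n\geq 1$ and $d\geq 2$. The poset $\NC_k(W)$ is EL-shellable for
$W=\Sym_{kn+1}$, for $W=G(d,1,kn)$ and, if $k\geq 2$, for $W=G(d,d,kn)$.
\end{theorem}

For $d=2$ this covers the Coxeter groups of types $B$ and $D$. The omitted case,
$k=1$ and $W=G(d,d,n)$, is that of an ordinary noncrossing partition lattice,
and is settled in \cite{ABW,Mu}.

The proofs in \cite{ABW,Mu} use the \emph{natural labeling}, which assigns the
generator $x^{-1}y$ to a cover relation $(x,y)$. The task is then to find a
total order of the generators that is \emph{compatible}, meaning that every
interval of rank two has exactly one increasing maximal chain. See \cite{MR} for
this notion in arbitrary generated groups. This approach cannot give
Theorem~\ref{thm:A}.

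\begin{theorem}\label{thm:natural}
Let $k\geq 2$. If $n$ is sufficiently large, then $\NC_{kn+1;k}$ has no
compatible order. In particular, its natural labeling is not an EL-labeling for
any total order of the generators.
\end{theorem}

We therefore let the label of $(x,y)$ depend on $x$ as well. Its leading entry
records the value of $x$ at the first position where $x$ and $y$ differ, lifted
to a suitable window of integers. The generator $x^{-1}y$ is used only to break
ties.

A construction of Armstrong and Thomas \cite[Section~3.7]{Ar} then carries the
result over to the analogues $\NC_k^{(q)}(W)$ of Armstrong's posets of
multichains, which we define in Section~\ref{sec:multi}.

\begin{theorem}\label{thm:multi}
Let $k$ and $W$ be as in Theorem~\ref{thm:families}, and let $q\geq 1$. The
poset obtained from $\NC_k^{(q)}(W)$ by adjoining a greatest element is
EL-shellable.
\end{theorem}

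Section~\ref{sec:prelim} collects the necessary background. In
Section~\ref{sec:main} we introduce a family of posets of rotation-invariant
noncrossing partitions and construct their EL-labeling. In
Section~\ref{sec:families} we identify the posets $\NC_k(W)$ with members of
this family, which proves Theorems~\ref{thm:A} and~\ref{thm:families}, and we
prove Theorem~\ref{thm:natural}. Section~\ref{sec:multi} contains the proof of
Theorem~\ref{thm:multi}, and Section~\ref{sec:appl} lists topological
consequences.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,2,\ldots,m\}$ and $\mathbb{N}=\{0,1,2,\ldots\}$. Permutations
are composed from right to left, and $e$ is the identity.

\subsection{Noncrossing Partitions and the Absolute Order}

For $w\in\Sym_M$ let $|w|$ be $M$ minus the number of cycles of $w$. This is the
length of $w$ with respect to the set of all transpositions. A product
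$w=w_1w_2\cdots w_j$ is \emph{reduced} if $|w|=|w_1|+\cdots+|w_j|$, and we write
$u\leq_T w$ if $w=u\cdot(u^{-1}w)$ is reduced. The length is invariant under
conjugation. Hence, in a reduced factorization of $w$, every product of
consecutive factors lies below $w$.

A cycle is \emph{increasing} if it has the form $(a_0\;a_1\;\ldots\;a_p)$ with
$a_0<a_1<\cdots<a_p$. The orbits of $w$ are its \emph{blocks}. We place the
points of $[M]$ in order at the vertices of a regular polygon, and call a set
partition \emph{noncrossing} if the convex hulls of its blocks are pairwise
disjoint.

\begin{proposition}[\cite{Bi}]\label{prop:biane}
Let $c=(1\;2\;\ldots\;M)$. We have $w\leq_T c$ if and only if the cycles of $w$
are increasing and its blocks form a noncrossing partition. For $u,w\leq_T c$ we
have $u\leq_T w$ if and only if every block of $u$ is contained in a block
of~$w$.
\end{proposition}

\subsection{Hurwitz Orbits and $k$-Indivisible Noncrossing Partitions}
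\label{sec:hurwitz}

A \emph{Hurwitz move} replaces two adjacent entries $(a,b)$ of a tuple of group
elements by $(aba^{-1},a)$ or by $(b,b^{-1}ab)$. It preserves the product of the
entries. Let $\mathcal{F}$ be a set of tuples with a common product. The
\emph{prefix poset} of $\mathcal{F}$ consists of the elements $t_1t_2\cdots t_j$
with $(t_1,\ldots,t_n)\in\mathcal{F}$ and $0\leq j\leq n$. Its order is
generated by the relations $t_1\cdots t_{j-1}<t_1\cdots t_j$. (In all our cases
this is indeed a partial order.) By definition, $\NC_{kn+1;k}$ is the prefix
poset of the set of all factorizations of $(1\;2\;\ldots\;kn+1)$ into $n$ cycles
of length $k+1$.

Let $\zeta$ be a primitive $d$-th root of unity. The group $G(d,1,m)$ consists
of the monomial $(m\times m)$-matrices whose nonzero entries are powers of
$\zeta$. Let $\nu(w)$ be the product of the nonzero entries of $w$, so that
$G(d,d,m)$ is the kernel of $\nu$. The group $G(d,1,m)$ is generated by
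$s_0=\operatorname{diag}(\zeta,1,\ldots,1)$ and the transpositions
$s_i=(i\;\,i+1)$, where $1\leq i<m$. Adding a coordinate with index $0$ gives an
injective homomorphism
\begin{equation}\label{eq:iota}
 \iota\colon G(d,1,m)\to G(d,d,m+1),\qquad w\mapsto \nu(w)^{-1}\oplus w .
\end{equation}
Let $\sigma$ be the transposition of the coordinates $0$ and $1$, and let
$\sigma'=\iota(s_0)\sigma$. The reflections
$\sigma',\sigma,s_1,\ldots,s_{m-1}$ are the standard generators of
$G(d,d,m+1)$. We use the following words of length $kn$ for Coxeter elements:
\[
\begin{array}{c|ccc}
 W & \Sym_{kn+1} & G(d,1,kn) & G(d,d,kn)\\ \hline
 \text{word} & s_1s_2\cdots s_{kn} & s_0s_1\cdots s_{kn-1}
   & \sigma'\sigma s_1\cdots s_{kn-2}
\end{array}
\]
Cut the word into $n$ consecutive segments of length $k$, and let
$t_1,\ldots,t_n$ be their products. We define $\NC_k(W)$ to be the prefix poset
of the Hurwitz orbit of $(t_1,\ldots,t_n)$.

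\subsection{EL-Shellability}

Let $P$ be a finite bounded graded poset, and let $\lambda$ be a map from its
cover relations to a totally ordered set. It is an \emph{EL-labeling} if every
interval has a unique maximal chain with increasing labels, and this chain is
lexicographically first among the maximal chains of the interval \cite{Bj}. If
such a labeling exists, then $P$ is \emph{EL-shellable}. In our labelings the
distinguished chain is strictly increasing and every other chain has a strict
descent, so it does not matter whether ``increasing'' is read weakly or
strictly.

For $x<y$ let $\lambda_{\min}(x,y)$ be the least of the labels $\lambda(x,z)$,
where $z$ runs over the atoms of $[x,y]$.

\begin{lemma}\label{lem:criterion}
Suppose that the following hold for all $x<y$.
\begin{enumerate}[(i)]
\item Exactly one atom $z_0$ of $[x,y]$ satisfies
 $\lambda(x,z_0)=\lambda_{\min}(x,y)$.
\item If $z_0\neq y$, then $\lambda_{\min}(z_0,y)>\lambda(x,z_0)$.
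\item Every other atom $z$ satisfies $\lambda_{\min}(z,y)<\lambda(x,z)$.
\end{enumerate}
Then $\lambda$ is an EL-labeling.
\end{lemma}
\begin{proof}
Call a maximal chain of $[x,y]$ \emph{greedy} if each of its steps uses the
least available label. By (i) there is exactly one greedy chain, and it is
lexicographically first. By (ii) it is strictly increasing. In any other chain,
consider the last step that does not use the least available label. The next
step does use it, so (iii) shows that these two steps form a strict descent.
\end{proof}

\section{EL-Shellability of Rotation-Invariant $k$-Indivisible Partitions}
\label{sec:main}

In this section we define a poset $P$ that depends on four parameters, and we
prove that it is EL-shellable, see Theorem~\ref{thm:main}. We first describe how
removing a generator splits a cycle, then record the effect on the labels, and
finally verify the conditions of Lemma~\ref{lem:criterion}.

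\subsection{The Setup}

Fix integers $d,k,\ell,n\geq 1$, and put
\[
 m=\begin{cases} kn+1, & \text{if } d=1,\\
   k(n-1)+\ell, & \text{if } d\geq 2.\end{cases}
\]
The parameter $\ell$ plays no role if $d=1$. Let $c=(1\;2\;\ldots\;dm)$, let $G$
be the centralizer of $c^m$ in $\Sym_{dm}$, and let
$\cN=\{w\in G\mid w\leq_T c\}$. For $d=2$ these are Reiner's noncrossing
partitions of type $B$ \cite{Re}.

Every $w\in G$ permutes the residues modulo $m$, which we identify with $[m]$.
This gives a homomorphism $G\to\Sym_m$, $w\mapsto\bar w$. We call the blocks of
$\bar w$ the \emph{components} of $w$. A component $D$ is \emph{ordinary} if the
points with residues in $D$ form $d$ blocks of $w$, each of size $|D|$. It is
\emph{central} if $d\geq 2$ and these points form a single block of $w$. These
are the two \emph{kinds} of components. A component is \emph{trivial} if it is
ordinary and has one element.

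\begin{lemma}\label{lem:components}
Let $w\in\cN$. The cycles of $\bar w$ are increasing. Every component of $w$ is
ordinary or central, and at most one is central.
\end{lemma}
\begin{proof}
We may assume $d\geq 2$. The rotations in $\langle c^m\rangle$ permute the
blocks of $w$. At most one block contains the center of the polygon in its
convex hull. Such a block is invariant under all these rotations, so it is a
union of residue classes, and its increasing cycle induces an increasing cycle
on the residues.

Any other block $B$ lies in an open half circle, and so it is not invariant
under any nontrivial rotation. Let $I$ be the shortest arc containing $B$, and
let $b$ be the first point of $I$. If a rotated copy $B'\neq B$ met $I$, then
$B'$ would lie between two consecutive points of $B$ in $I$, and hence in a
shorter arc. This is impossible. Thus $c^m(b)\notin I$, and $I$ contains at most
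$m$ points. Therefore the residues of the points of $B$ are distinct and appear
in cyclic order.
\end{proof}

Let $\chi(w)\in\{0,1\}$ be the number of central components of $w\in\cN$. An
ordinary component $D$ contributes $d(|D|-1)$ to $|w|$, and a central one
contributes $d|D|-1$. Hence
\begin{equation}\label{eq:chi}
 |w|\equiv-\chi(w)\pmod d .
\end{equation}

\subsection{Generators and Admissible Elements}

A \emph{generator} is an element $t\in\cN$ with exactly one nontrivial
component, where this component is either ordinary of size $k+1$ or central of
size $\ell$. We call this component the \emph{support} of $t$, and we call $t$
ordinary or central accordingly.

\begin{lemma}\label{lem:split}
Let $w\in\cN$, and let $t\leq_T w$ be a generator with support
$a_0<a_1<\cdots<a_p$. Then the support lies in a single component $D$ of $w$,
and $t^{-1}w\in\cN$. The element $t^{-1}w$ agrees with $w$ on the points whose
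residues lie outside $D$, and $D$ splits into the components
\[
 D_j=D\cap[a_j,a_{j+1})\quad(0\leq j<p),\qquad D_p=D\setminus[a_0,a_p).
\]
Moreover, one of the following holds.
\begin{enumerate}[(i)]
\item $t$ and $D$ have the same kind, and all $D_j$ are ordinary.
\item $t$ is ordinary, $D$ is central, and exactly one $D_j$ is central.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from Proposition~\ref{prop:biane}. We have
$t^{-1}w\in G$ and $t^{-1}w\leq_T w$, so $t^{-1}w\in\cN$. By
Lemma~\ref{lem:components}, $\bar t=(a_0\;\ldots\;a_p)$ and $\bar w$ acts on $D$
as the increasing cycle. Multiplying out $\bar t^{-1}\bar w$ gives the sets
$D_j$.

If $D$ is ordinary, then so are $t$ and all $D_j$, because the blocks of $t$ and
of $t^{-1}w$ are contained in blocks of $w$. If $D$ is central, then $d\geq 2$,
and \eqref{eq:chi} gives $\chi(t)+\chi(t^{-1}w)\equiv 1\pmod d$. So this sum is
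$1$. The other components of $w$ are ordinary, and the claim follows.
\end{proof}

We call $D_0,\ldots,D_{p-1}$ the \emph{inner pieces} and $D_p$ the \emph{outer
piece} of $D$.

Let $D$ be a component of $w\in\cN$, and let $A\subseteq D$ have size $k+1$ if
$D$ is ordinary and size $\ell$ if $D$ is central. By
Proposition~\ref{prop:biane} there is exactly one generator $t\leq_T w$ that has
support $A$ and the same kind as $D$. It is obtained by restricting the blocks
of $w$ over $D$ to the points with residues in $A$. If $A$ is an initial segment
of $D$, then we call $t$ the \emph{leading generator} of $D$ and denote it by
$g_D$.

An element $w\in\cN$ is \emph{admissible} if its ordinary components have sizes
in $1+k\mathbb{N}$ and its central component, if there is one, has size in
$\ell+k\mathbb{N}$. We give an ordinary component of size $1+kj$ the rank $j$
and a central component of size $\ell+kj$ the rank $j+1$. Let $\rk(w)$ be the
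sum of these ranks. The element $c$ is admissible of rank $n$.

\begin{lemma}\label{lem:admissible}
Let $w\in\cN$.
\begin{enumerate}[(i)]
\item If $w$ is admissible and $D$ is a nontrivial component of $w$, then $g_D$
 exists and $g_D^{-1}w$ is admissible.
\item The element $w$ is admissible if and only if it is a reduced product of
 generators. Every such product has $\rk(w)$ factors.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $D$ is large enough for $g_D$ to exist. By Lemma~\ref{lem:split}(i)
all pieces are ordinary. The inner pieces are singletons. The outer piece has
size $|D|-k$ if $D$ is ordinary and $|D|-\ell+1$ if $D$ is central. In both
cases this size lies in $1+k\mathbb{N}$.

(ii) By (i) and induction on $|w|$, every admissible element is a reduced
product of generators. For the converse and for the number of factors, let
$t\leq_T w$ be a generator such that $t^{-1}w$ is admissible. By
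Lemma~\ref{lem:split}, one of three cases occurs: $D$ is ordinary and has $k+1$
ordinary pieces; $D$ is central and has $\ell$ ordinary pieces; or $D$ is
central and has $k$ ordinary pieces and one central piece. Adding the sizes of
the pieces shows in each case that $w$ is admissible and that
$\rk(w)=\rk(t^{-1}w)+1$. Now use induction.
\end{proof}

In particular, an element of $\cN$ that is a reduced product of admissible
elements is admissible. We define
\[
 P=\{x\in\cN\mid x\text{ and }x^{-1}c\text{ are admissible}\},
\]
and we put $x\leq y$ if $x\leq_T y$ and $x^{-1}y$ is admissible. By
Lemma~\ref{lem:admissible}, $P$ is a bounded graded poset of rank $n$, and the
maximal chains of $[x,y]$ correspond to the reduced factorizations of $x^{-1}y$
into generators. Thus $P$ is the prefix poset of the set $\mathcal{F}$ of all
reduced factorizations of $c$ into generators. The atoms of $[x,y]$ are the
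elements $xt$, where $t\leq_T x^{-1}y$ is a generator and $t^{-1}x^{-1}y$ is
admissible.

\subsection{The Labeling}

For $x\in P$ and $a\in[m]$, let $\kappa_x(a)$ be the integer determined by
\begin{equation}\label{eq:kappa}
 \kappa_x(a)\equiv\bar x(a)-1\pmod m,\qquad a-m\leq\kappa_x(a)<a .
\end{equation}
Let $(x,xt)$ be a cover relation of $P$, where $t$ has support
$a_0<a_1<\cdots<a_p$. Put $\varepsilon(t)=0$ if $t$ is central and
$\varepsilon(t)=1$ if $t$ is ordinary. We define
\begin{equation}\label{eq:label}
 \lambda(x,xt)=\bigl(\kappa_x(a_0),\ \varepsilon(t),\ a_0,a_1,\ldots,a_p\bigr),
\end{equation}
and we order these labels lexicographically. Since $\varepsilon(t)$ determines
$p$, this is a total order. The next lemma contains everything that we need to
know about $\kappa$.

\begin{lemma}\label{lem:kappa}
Let $x\in P$.
\begin{enumerate}[(i)]
\item The function $\kappa_x$ is injective, and it is strictly increasing on
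 every component of $x^{-1}c$.
\item Let $z=xt$ cover $x$, where $t$ has support $a_0<\cdots<a_p$. Then
\begin{align*}
 \kappa_z(a)&=\kappa_x(a) &&\text{for } a\notin\{a_0,\ldots,a_p\},\\
 \kappa_z(a_j)&<\kappa_x(a_0) &&\text{for } 0\leq j<p,\\
 \kappa_z(a_p)&=\kappa_x(a_0).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Injectivity holds because $\bar x$ is a permutation. Put $\pi=x^{-1}c$. Then
$\bar\pi^{-1}(a)\equiv\bar x(a)-1\pmod m$. Let $R$ be the component of $\pi$
that contains $a$. Since $\bar\pi$ acts on $R$ as the increasing cycle, we have
\begin{equation}\label{eq:pred}
 \kappa_x(a)=\begin{cases}
  \max\{r\in R\mid r<a\}, & \text{if } a\neq\min R,\\
  \max R-m, & \text{if } a=\min R.\end{cases}
\end{equation}
This is strictly increasing on $R$.

(ii) We have $\bar z(a)=\bar x(\bar t(a))$, which gives the first equality. As
$t\leq_T\pi$, the support of $t$ lies in a component $R$ of $\pi$. By
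\eqref{eq:pred},
\begin{equation}\label{eq:bounds}
 a_p-m\leq\max R-m\leq\kappa_x(a_0)<a_0\leq a_p .
\end{equation}
Since $\bar z(a_p)=\bar x(a_0)$, the number $\kappa_x(a_0)$ satisfies both
conditions that define $\kappa_z(a_p)$. This gives the last equality.

Now let $j<p$ and put $r=\kappa_x(a_{j+1})$. By \eqref{eq:pred} we have
$a_j\leq r<a_{j+1}\leq\max R$. Since $\bar z(a_j)=\bar x(a_{j+1})$, it follows
that $\kappa_z(a_j)=r-m<\max R-m$. By \eqref{eq:bounds} this is less than
$\kappa_x(a_0)$.
\end{proof}

\subsection{The Proof}

\begin{theorem}\label{thm:main}
The labeling \eqref{eq:label} is an EL-labeling of $P$.
\end{theorem}

We begin by locating the least label in an interval.

\begin{lemma}\label{lem:least}
Let $x<y$ in $P$. For every nontrivial component $D$ of $x^{-1}y$, the element
$xg_D$ is an atom of $[x,y]$. The value $\lambda_{\min}(x,y)$ is attained by
exactly one atom, and this atom has the form $xg_D$.
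\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:admissible}(i). Fix $D$, and
consider the atoms $xt$ for which the support of $t$ lies in $D$. Since
$x^{-1}y\leq_T x^{-1}c$, the set $D$ lies in a component of $x^{-1}c$. By
Lemma~\ref{lem:kappa}(i), the first entry of $\lambda(x,xt)$ is least exactly
when the support of $t$ contains $\min D$. Among these atoms, the second entry
is least exactly when $t$ has the same kind as $D$. Such a generator is
determined by its support, and the initial segment of $D$ is the
lexicographically first support. So $xg_D$ has a strictly smaller label than all
other atoms supported in $D$. For different components $D$, the first entries
$\kappa_x(\min D)$ are different, by Lemma~\ref{lem:kappa}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify the conditions of Lemma~\ref{lem:criterion}. Condition (i) holds by
Lemma~\ref{lem:least}. Let $z=xt\neq y$ be an atom of $[x,y]$. Let
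$a_0<\cdots<a_p$ be the support of $t$, let $D$ be the component of $x^{-1}y$
that contains it, and let $D_0,\ldots,D_p$ be the pieces of $D$. The components
of $z^{-1}y$ are these pieces and the components $E\neq D$ of $x^{-1}y$. Each
nontrivial such $E$ keeps its leading generator, and by
Lemma~\ref{lem:kappa}(ii),
\begin{equation}\label{eq:persist}
 \lambda(z,zg_E)=\lambda(x,xg_E).
\end{equation}

Suppose first that $t=g_D$. Then the inner pieces are trivial, and $D_p$ is
ordinary with least element $a_p$. If $D_p$ is nontrivial, then
Lemma~\ref{lem:kappa}(ii) gives
\[
 \lambda(z,zg_{D_p})=\bigl(\kappa_x(a_0),1,a_p,\ldots\bigr)
 >\bigl(\kappa_x(a_0),\varepsilon(t),a_0,\ldots\bigr)=\lambda(x,z),
\]
because either $\varepsilon(t)=0$, or $p=k$ and $a_p>a_0$. If $z$ is the atom
with the least label, then this inequality, \eqref{eq:persist} and
Lemma~\ref{lem:least} show that $\lambda_{\min}(z,y)>\lambda(x,z)$. This is
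condition (ii). Otherwise the least label belongs to $xg_E$ for some $E\neq D$,
and \eqref{eq:persist} gives $\lambda_{\min}(z,y)<\lambda(x,z)$.

Suppose now that $t\neq g_D$. In each of the following cases we find an atom of
$[z,y]$ whose label is less than $\lambda(x,z)$.

(a) Some inner piece $D_j$ is nontrivial. Its least element is $a_j$, so the
label of $zg_{D_j}$ begins with $\kappa_z(a_j)<\kappa_x(a_0)$.

(b) We have $a_0\neq\min D$. Then $D_p$ contains the two distinct elements
$\min D$ and $a_p$, so it is nontrivial. The label of $zg_{D_p}$ begins with
$\kappa_z(\min D)=\kappa_x(\min D)<\kappa_x(a_0)$.

(c) All inner pieces are trivial and $a_0=\min D$. Then the support of $t$ is an
initial segment of $D$. As $t\neq g_D$, we are in case (ii) of
Lemma~\ref{lem:split}: the generator $t$ is ordinary and one piece is central.
This piece must be $D_p$, and its least element is $a_p$. Hence
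\[
 \lambda(z,zg_{D_p})=\bigl(\kappa_x(a_0),0,\ldots\bigr)
 <\bigl(\kappa_x(a_0),1,\ldots\bigr)=\lambda(x,z).
\]
This proves condition (iii).
\end{proof}

\begin{example}
Let $d=1$ and $k=n=2$, so that $c=(1\;2\;3\;4\;5)$. The five maximal chains of
$P$ have the following labels, where we omit the constant entry
$\varepsilon=1$. Only the first chain is increasing.
\[
\begin{array}{c|cc}
 \text{factorization} & \text{first label} & \text{second label}\\ \hline
 (1\;2\;3)(3\;4\;5) & (0;1,2,3) & (0;3,4,5)\\
 (1\;2\;5)(2\;3\;4) & (0;1,2,5) & (-1;2,3,4)\\
 (1\;4\;5)(1\;2\;3) & (0;1,4,5) & (-2;1,2,3)\\
 (2\;3\;4)(1\;4\;5) & (1;2,3,4) & (0;1,4,5)\\
 (3\;4\;5)(1\;2\;5) & (2;3,4,5) & (0;1,2,5)
\end{array}
\]
\end{example}

\section{EL-Shellability of $\NC_k(W)$ for the Three Infinite Families}
\label{sec:families}

To identify $\NC_k(W)$ with $P$, we show that $\mathcal{F}$ is a single Hurwitz
orbit. The passage from shellability to Hurwitz transitivity through intervals
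of rank two is the one studied in \cite{MR}.

\begin{proposition}\label{prop:hurwitz}
The set $\mathcal{F}$ is a single Hurwitz orbit.
\end{proposition}
\begin{proof}
A Hurwitz move keeps a factorization of $c$ reduced, so the new factors lie in
$\cN$. Conjugation in $G$ preserves the sizes and kinds of the components. Hence
$\mathcal{F}$ is closed under Hurwitz moves.

Next let $w$ be admissible of rank two. We claim that its reduced factorizations
$w=tt'$ into generators form one orbit. If $w$ has two nontrivial components,
then $t$ and $t'$ are the two commuting generators that they define, and the
claim is clear. Otherwise $w$ has one nontrivial component $D$. By
Lemma~\ref{lem:split}, after at most one Hurwitz move we may assume that $t$ has
the same kind as $D$. Then $t$ is determined by its support. Since $t'$ is a
generator, all pieces but one are singletons, so the support of $t$ consists of
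cyclically consecutive elements of $D$. Two Hurwitz moves in the same direction
conjugate both factors by $w^{\pm1}$, and this rotates the support by one step
along $D$. The claim follows.

A maximal chain of $P$ that is not increasing has a descent in some interval of
rank two. Replacing this part by the increasing chain of that interval gives a
lexicographically smaller chain. By the claim, the two factorizations are
Hurwitz equivalent. After finitely many steps we reach the unique increasing
chain of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $d=1$, so that $m=N$ and $|c|=kn$. Every factorization of $c$ into $n$
cycles of length $k+1$ is reduced, and so its factors are generators. Hence
$\NC_{N;k}=P$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
For $W=\Sym_{kn+1}$ take $d=1$. The defining tuple lies in $\mathcal{F}$, so
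$\NC_k(W)=P$ by Proposition~\ref{prop:hurwitz}.

Let $d\geq 2$, and let $v_1,\ldots,v_m$ be the standard basis of $\mathbb{C}^m$.
Identifying $\zeta^jv_i$ with the point $i+jm$, for $0\leq j<d$, identifies
$G(d,1,m)$ with $G$ and $s_0s_1\cdots s_{m-1}$ with $c$. Put
\[
 t_1=s_0s_1\cdots s_{\ell-1},\qquad
 t_j=s_{\ell+(j-2)k}\cdots s_{\ell+(j-1)k-1}\quad(2\leq j\leq n).
\]
The element $t_1$ is a single cycle of length $d\ell$, and every other $t_j$ is
a product of $d$ disjoint cycles of length $k+1$. Their lengths add up to
$d\ell-1+(n-1)dk=|c|$. Hence $(t_1,\ldots,t_n)\in\mathcal{F}$, and by
Proposition~\ref{prop:hurwitz} the prefix poset of its Hurwitz orbit is $P$.

For $\ell=k$ this is the tuple that defines $\NC_k\bigl(G(d,1,kn)\bigr)$. For
$k\geq 2$ and $\ell=k-1$ we have $m=kn-1$. Since $\iota(s_0)=\sigma'\sigma$, the
injective homomorphism \eqref{eq:iota} then maps $(t_1,\ldots,t_n)$ to the tuple
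that defines $\NC_k\bigl(G(d,d,kn)\bigr)$. So in all cases $\NC_k(W)\cong P$,
and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The Natural Labeling}

In this subsection $d=1$ and $k\geq 2$. Let $b_0<b_1<\cdots<b_{2k}$ be points of
$[kn+1]$ whose consecutive differences are congruent to $1$ modulo $k$. The
increasing cycle $w$ on these points is an element of rank two in $P$. Read the
indices modulo $2k+1$, and let $A_i$ be the increasing cycle on
$\{b_{i-k},\ldots,b_{i-1},b_i\}$. By the proof of
Proposition~\ref{prop:hurwitz}, the reduced factorizations of $w$ into
generators are
\[
 w=A_iA_{i+k},\qquad 0\leq i\leq 2k .
\]

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
Suppose that $\prec$ is a compatible order. For each sequence $b$ as above there
is exactly one index $h(b)\in\{0,\ldots,2k\}$ with
$A_{h(b)}\prec A_{h(b)+k}$. For all other $i$ we have $A_i\succ A_{i+k}$.

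Color each subset $\{y_0<\cdots<y_{2k}\}$ of $\{0,\ldots,n-1\}$ by $h(b)$, where
$b_i=ky_i+(i\bmod k)+1$. Put $L=4k^2+k$. If $n$ is large, then Ramsey's theorem
gives a set $\{y_0<\cdots<y_L\}$ all of whose $(2k+1)$-subsets have the same
color $h$. From now on we write $j$ for the point $ky_j+(j\bmod k)+1$. Call a
sequence $a_0<a_1<\cdots$ in $\{0,\ldots,L\}$ \emph{regular} if
$a_i\equiv i\pmod k$ for all $i$. Then $h(b)=h$ for every regular sequence $b$
with $2k+1$ terms. We identify generators with their supports.

\smallskip
\emph{Claim.} Let $j\in[k]$ with $h\notin\{j,j+k\}$. Let $a=(a_0,\ldots,a_k)$
and $a'=(a'_0,\ldots,a'_k)$ be regular sequences with
\[
 \max\{a_{j-1},a'_{j-1}\}<a_j<a'_j<\min\{a_{j+1},a'_{j+1}\},
\]
where the last inequality is omitted if $j=k$. Then $a\succ a'$.

\smallskip
To see this, put $g=(a_j,a_j+1,\ldots,a_j+k-1,a'_j)$. Both $a\cup g$ and
$a'\cup g$ are regular sequences with $2k+1$ terms. For the first we have
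$A_j=a$ and $A_{j+k}=g$, so $a\succ g$. For the second we have $A_{j+k}=g$ and
$A_{j+2k}=a'$, so $g\succ a'$. This proves the claim.

For $0\leq s\leq 2k$ define a regular sequence $a^{(s)}$ by $a^{(s)}_0=0$ and
$a^{(s)}_i=i+k(2i+s)$ for $i\in[k]$.

Suppose that $h\neq 0$. As $k\geq 2$, some $j\in\{1,2\}$ satisfies
$h\notin\{j,j+k\}$, and the claim gives
$a^{(0)}\succ a^{(1)}\succ\cdots\succ a^{(2k)}$. On the other hand
$a^{(0)}_k<a^{(2k)}_1$, so $a^{(0)}\cup a^{(2k)}$ is a regular sequence with
$A_0=a^{(2k)}$ and $A_k=a^{(0)}$. Since $h\neq0$, we get
$a^{(2k)}\succ a^{(0)}$, a contradiction.

Suppose that $h=0$. Let $a$ arise from $a^{(0)}$ by adding $k$ to $a^{(0)}_2$,
and let $a'$ arise from $a^{(0)}$ by adding $k$ to $a^{(0)}_1$. The claim with
$j=1$ gives $a\succ a'$, and the claim with $j=2$ gives $a'\succ a$. This is
again a contradiction.
\end{proof}

\section{EL-Shellability of the Posets of Multichains}\label{sec:multi}

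We identify $\NC_k(W)$ with $P$. For $q\geq 1$ we define
\[
 \NC_k^{(q)}(W)=\bigl\{(w_1,\ldots,w_q)\in P^q\bigm|
   \text{the product }w_1w_2\cdots w_q\text{ is reduced and lies in }P\bigr\},
\]
ordered componentwise. Taking partial products identifies its elements with the
multichains of $q$ elements in $P$. For $k=1$ this is the dual of Armstrong's
poset of $q$-divisible noncrossing partitions. The following argument is that of
Armstrong and Thomas \cite[Theorem~3.7.2]{Ar}. We include it because our
labeling is not the natural one.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Write $Q=\NC_k^{(q)}(W)$. In a reduced factorization of $c$ into admissible
elements, Hurwitz moves allow us to move one factor to any position, at the cost
of conjugating either this factor or the factors that it passes. The result is
again a reduced factorization into admissible elements. In particular, every
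factor lies in $P$. We use this in two ways.

First, $Q$ is an order ideal of $P^q$. Indeed, if $w\in Q$ and $u_i\leq w_i$ for
all $i$, then we move the factors $u_i^{-1}w_i$ to the right end and find that
$u\in Q$.

Second, let $u\in Q$ and put $v=c(u_2\cdots u_q)^{-1}$. Moving the complementary
factor past $u_2\cdots u_q$ shows that $v\in P$, and that
$(w,u_2,\ldots,u_q)\in Q$ if and only if $w\leq v$. Hence the maximal elements
of $Q$ are the tuples with product $c$, and $Q\cup\{\hat 1\}$ is graded.

If a cover relation of $Q$ changes the $i$-th coordinate from $x$ to $y$, then
we label it by $(i,\lambda(x,y))$. We order these labels lexicographically. All
cover relations that end in $\hat 1$ receive a new label $\delta$, which is
greater than the labels with $i=1$ and less than those with $i\geq 2$.

An interval of $Q$ is a product of intervals of $P$. Its only increasing maximal
chain runs through the increasing chains of the factors in order. An increasing
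maximal chain of $[u,\hat 1]$ ends with $\delta$, so it changes only the first
coordinate. It must therefore follow the increasing chain of $[u_1,v]$, and this
does give an increasing chain. In both cases every step of the increasing chain
uses the unique least available label, so the chain is lexicographically first.
\end{proof}

\section{Applications}\label{sec:appl}

The order complex of the proper part of an EL-shellable poset of rank $n$ is
shellable, and hence Cohen--Macaulay. It is homotopy equivalent to a wedge of
$(n-2)$-spheres, whose number is the absolute value of the M\"obius invariant,
see \cite{Bj}. By \cite[Theorem~4.1]{Bj}, shellability passes to rank-selected
subposets. We obtain the following.

\begin{corollary}
Let $k$ and $W$ be as in Theorem~\ref{thm:families}, and let $q\geq 1$. Every
rank-selected subposet of $\NC_k(W)$ or of $\NC_k^{(q)}(W)$ is shellable, and
hence Cohen--Macaulay over every field.
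\end{corollary}

The M\"obius invariant of $\NC_{kn+1;k}$ equals
$\frac{(-1)^n}{2kn+1}\binom{2kn+1}{n}$, see \cite{MNW}. Theorem~\ref{thm:A}
gives this number a topological meaning.

\begin{corollary}
For $k\geq 1$ and $n\geq 2$, the order complex of the proper part of
$\NC_{kn+1;k}$ is homotopy equivalent to a wedge of
$\frac{1}{2kn+1}\binom{2kn+1}{n}$ spheres of dimension $n-2$.
\end{corollary}

\end{document}
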